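\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title{The minimum number of recombinations in a large sample from the ancestral recombination graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ DNA sequences from the neutral coalescent with recombination under the infinite sites model, with fixed mutation rate $\theta$ and recombination rate $\rho$. Their history contains about $\rho\log n$ recombinations, and we ask how many of them can be detected. We prove that the least number of recombinations needed to explain the data is asymptotic to a random multiple of $(\log\log n)^2$. The multiple is an explicit function of the sample's diversity, and its mean $\theta^2(3+\theta)/12$ does not depend on $\rho$. The haplotype bound of Myers and Griffiths attains the minimum up to $O(\log\log n)$, whereas the bound of Hudson and Kaplan is asymptotic to $2(1-\log 2)\,\theta\log\log n$. The proofs cut the graph into three layers along the chain that counts its lineages.
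\end{abstract}

\section{Introduction and main results}

The ancestral recombination graph of Hudson \cite{Hu} and of Griffiths and Marjoram \cite{GrMa} is the standard model for the genealogy of DNA sequences sampled from a large, randomly mating population. For a fixed stretch of DNA, the history of $n$ sequences contains about $\rho\log n$ recombinations, and most of them leave no trace in the data. The question of how many can be detected goes back to Hudson and Kaplan \cite{HuKa}, see also Stephens \cite{St}. It leads to the least number of recombinations that explain the data. Algorithms and bounds for this minimum are the subject of a large literature \cite{He,MyGr,SoHe,Gu}, and their performance under the model is usually assessed by simulation. In this paper we determine the asymptotic behaviour of the minimum, and of its two classical lower bounds, as the sample size grows.

We identify the stretch of DNA with $[0,1]$. Fix $\theta,\rho>0$ and a probability measure $\nu$ on $[0,1]$ with a density bounded from below by some $\nu_0>0$. The uniform distribution is the classical choice. The graph starts from $n$ lineages, its \emph{leaves}, and evolves backwards in time as follows.
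\begin{itemize}
\item Each pair of lineages merges at rate 1.
\item Each lineage recombines at rate $\rho/2$. It then splits into a left and a right parent, and a breakpoint is drawn from $\nu$.
\item Each lineage mutates at rate $\theta/2$, at a site drawn uniformly from $[0,1]$.
\end{itemize}
The process stops when a single lineage, the \emph{root}, is left.

A \emph{haplotype} is a finite subset of $[0,1]$. The root has the haplotype $\emptyset$, and haplotypes are passed on towards the leaves. A mutation adds its site. A recombination with breakpoint $u$, whose left and right parents carry $g$ and $g'$, creates the haplotype
\[ g\otimes_u g' := \big(g\cap[0,u)\big)\cup\big(g'\cap[u,1]\big)\ . \]
The data are the haplotypes $h_1,\ldots,h_n$ of the leaves. Let $H_n$ be the number of different ones among them, and let $n_x$ be the number of leaves that carry the site $x$. This site is \emph{segregating} if $0<n_x<n$. We denote the set of segregating sites by $\mathcal S_n$ and its size by $S_n$.

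A \emph{history} of the data is a finite list of subsets of $\mathcal S_n$ which begins with $\emptyset$ and contains all the sets $h_i\cap \mathcal S_n$. Every entry after the first must arise from earlier entries, either by a mutation step $g\mapsto g\cup\{x\}$ or by a recombination step $(g,g')\mapsto g\otimes_u g'$. No site may be used in more than one mutation step. Our main object is
\[ R_n:=\text{the least number of recombination steps in a history of the data.} \]
Equivalently, $R_n$ is the least number of recombinations in a graph that produces the data at the segregating sites.

\paragraph{Notation.} We write $\ell=\ell_n:=\log\log n$. Further, $|g|$ is the size of a set $g$, $\triangle$ is the symmetric difference, and $\|X\|_p$ is the $L_p$-norm of a random variable. The constants implied by $O(\cdot)$ depend only on $\theta,\rho,\nu$ and, where it appears, on $p$.

\bigskip\noindent
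The first theorem involves a weighted form of the mean number of pairwise differences in the sample, namely
\[ \Gamma_n:=\sum_{x\in\mathcal S_n} x(1-x)\,\frac{n_x(n-n_x)}{n(n-1)}\ . \]

\begin{Theorem}\label{T1} As $n\to\infty$,
\[ \mathbf E\,\Big|R_n-\theta^2\Big(\frac14+\Gamma_n\Big)\ell_n^2\Big|=O\big(\ell_n^{3/2}\big)\ . \]
In particular
\[ \mathbf E[R_n]\sim \frac{\theta^2(3+\theta)}{12}\,(\log\log n)^2\ , \]
and $R_n/(\log\log n)^2$ converges in distribution to a non-degenerate limit.
\end{Theorem}

\noindent
The formula may be understood as follows. A mutation that occurs while the graph has $k$ lineages reaches a frequency of about $1/k$. The sample has seen about $\rho\log n$ recombinations. So two mutations with frequencies $1/k$ and $1/l$ are brought together on one sequence roughly when $kl\le\log n$. The numbers $\log k$ form approximately a Poisson process of rate $\theta$, hence there are about $\theta^2\ell^2/4$ such pairs. Each pair gives one new haplotype, plus one for every site between the two mutations at which their backgrounds differ. On average this makes $1+4\Gamma_n$ haplotypes per pair, and each of them costs one recombination. Replacing $\log n$ by $\rho\log n$ only shifts $\ell$ by $\log\rho$, which explains why $\rho$ is absent from the leading term of the mean.

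We know of no earlier limit theorem for $R_n$. To our recollection, the review of Stumpf and McVean \cite{StMc} reports, on the basis of Myers' thesis \cite{My}, that the number of detectable events grows doubly logarithmically with the sample size. We have not been able to consult the thesis, and we claim no priority for the doubly logarithmic scale as such. Hayman, Ignatieva and Hein \cite{Ha} study the related probability that the topology of the graph can be recovered from the data.

\bigskip\noindent
Computing $R_n$ for arbitrary data is NP-hard \cite{WaZh,BoSe}, so in practice one relies on lower bounds. A history has at least $H_n$ entries and at most $S_n$ mutation steps. This gives the \emph{haplotype bound} of Myers and Griffiths \cite{MyGr},
\begin{align}\label{hap} R_n\ge H_n-S_n-1\ . \end{align}
For large samples it turns out to be almost exact.

\begin{Theorem}\label{T2} As $n\to\infty$,
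\[ \mathbf E\big[R_n-(H_n-S_n-1)\big]=O(\ell_n)\ . \]
\end{Theorem}

\noindent
Thus $(H_n-S_n-1)/R_n\to1$ in probability. The two counts $H_n$ and $S_n$ are each of order $\log n$, and their difference determines the minimum to first order.

\paragraph{Remark.} Theorems \ref{T1} and \ref{T2} carry over to every statistic lying between the two sides of \eqref{hap}. This includes the minimum for an unknown root and the minimum when a recombination may have several crossovers. It also includes the improvements of \eqref{hap} obtained by optimising over subsets of sites \cite{MyGr,SoWu}. \qed

\bigskip\noindent
The older and more widely used bound rests on the four-gamete test. Two sites are \emph{incompatible} if all four patterns of presence and absence occur among the leaves. Let $P_n$ be the number of incompatible pairs. Let $Q_n$ be the largest number of disjoint open intervals each of which has an incompatible pair as its endpoints. This is the statistic $R_M$ of Hudson and Kaplan \cite{HuKa}, and $Q_n\le R_n$.

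\begin{Theorem}\label{T3} As $n\to\infty$,
\[ \mathbf E\,\big|Q_n-2(1-\log2)\,\theta\,\ell_n\big|=O\big(\ell_n^{1/2}\big)
\quad\text{and}\quad
\mathbf E\,\Big|P_n-\frac{\theta^2}4\,\ell_n^2\Big|=O\big(\ell_n^{3/2}\big)\ . \]
\end{Theorem}

\noindent
It is known from simulations that $Q_n$ may fall far short of the other bounds \cite{MyGr}. By Theorems \ref{T1} and \ref{T3} it is only of the order of the square root of the minimum.

\paragraph{Examples.} (i) Recombination hotspots: Let $\nu$ put almost all of its mass on one short interval, while keeping a density bounded from below. Then the leading terms of $\mathbf E[R_n]$, $\mathbf E[Q_n]$ and $\mathbf E[P_n]$ are the same as for uniform breakpoints.

(ii) We have $\mathbf E[R_n]/\mathbf E[P_n]\to1+\theta/3$. So for small $\theta$ a minimal history uses about one recombination per incompatible pair. For large $\theta$ most of its recombinations serve to rearrange common variants between two rare ones. \qed

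\bigskip\noindent
Since $\log\log n<3$ for $n\le 5\cdot10^8$, the theorems describe the mechanism of detection and should not be read as numerical approximations.

We end the introduction with an outline of the method. The number of lineages is a Markov chain which decreases in all but a few of its steps. We stop it at two levels, of orders $(\log n)^8$ and $(\log\log n)^8$, and so obtain a young, a middle and an old part of the graph. With high probability, no mutation or recombination in the young part affects the ancestry of another one within that part, and the same holds in the middle part. The three parts then play separate roles. The young part supplies the recombinations, and their parents are a uniform random choice from the lineages at its end. The middle part supplies the rare mutations which they bring together. The old part supplies the backgrounds of these mutations, and with them the random factor $\Gamma_n$.

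Section 2 collects the properties of the graph that we need. Section 3 proves two laws of large numbers for the rare mutations, and Section 4 combines the three layers. Sections 5 to 7 contain the proofs of the theorems.

\section{Properties of the graph}

We call mutations and recombinations \emph{events}, and we put $c:=\theta+\rho$. When there are $k\ge2$ lineages, the next step is a merger, a mutation or a recombination with the respective probabilities
\[ \frac{k-1}{k-1+c}\ ,\qquad p_k:=\frac{\theta}{k-1+c}\ ,\qquad \frac{\rho}{k-1+c}\ . \]
Given the sequence of the types of the steps, the lineages involved are chosen uniformly and independently. Sites and breakpoints are independent of all this, and almost surely they are all different.

The number of lineages is a birth and death chain with linear birth rates and quadratic death rates, so it reaches 1 almost surely. We call the steps from its first visit to $k$ up to its first visit to $k-1$ the \emph{passage} $k$. Let $\tau_k$ be the number of events in this passage. The $\tau_k$ are independent, and their distributions do not depend on $n$. The total number of events is
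\[ T_n:=\tau_2+\cdots+\tau_n\ . \]

Two standard facts will be used repeatedly.
\begin{itemize}
\item \emph{Markov property.} Number the $m$ lineages present at the first visit to $m$, in any way that does not look further into the past. Then the older part of the graph is a graph with $m$ leaves, independent of the younger part and of the numbering.
\item \emph{Consistency.} The ancestors of $j$ given leaves, followed until one of them is left, form a graph with $j$ leaves. Hence the symmetric differences of their haplotypes have the same joint distribution as in a sample of size $j$. Moreover $h_1,\ldots,h_n$ are exchangeable.
\end{itemize}

\begin{Lemma}\label{L1} {\em (i)} There is a constant $A$ such that $\mathbf P(T_n>A\log n)\le 1/n$ for all $n\ge2$. Also $\|T_n\|_p=O(\log n)$ for every $p\ge1$.

{\em (ii)} For $k\ge2$ we have $\mathbf P(\tau_k\ge2)\le 2c^2/(k-1)^2$.
\end{Lemma}

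\begin{proof} (i) For $0<s\le\log2$ let
\[ \varphi_k^{(r)}:=\mathbf E\big[e^{s\tau_k}\,;\ \text{passage $k$ has at most $r$ steps}\big]\ . \]
After a mutation the passage starts afresh. After a recombination the chain has to complete a passage $k+1$ and then a passage $k$. Therefore $\varphi_k^{(0)}=0$ and
\[ \varphi_k^{(r+1)}\le\frac{k-1+2\theta\varphi_k^{(r)}+2\rho\,\varphi_{k+1}^{(r)}\varphi_k^{(r)}}{k-1+c}\ . \]
Let $k_0:=\lceil 8c\rceil+1$. Induction on $r$ shows that $\varphi_k^{(r)}\le1+8c/(k-1)\le2$ for all $k\ge k_0$. By monotone convergence the same bound holds for $\mathbf E[e^{s\tau_k}]$.

For any $k$, the variable $\tau_k$ is the sum of a geometric number of independent terms, each equal to 1 or distributed as $1+\tau_{k+1}$. So it has a finite exponential moment of some order if $\tau_{k+1}$ has one. This covers the finitely many $k<k_0$.

Consequently there are $s,a>0$ with $\mathbf E[e^{sT_n}]\le n^a$ for all $n\ge2$. With $A:=(a+1)/s$ we obtain $\mathbf P(T_n>A\log n+y)\le e^{-sy}/n$ for $y\ge0$, and both claims follow.

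(ii) If $\tau_k\ge2$, then the first step of the passage is an event, and so is one of its next two steps. Given the past, each of these steps is an event with probability at most $c/(k-1)$.
\end{proof}

\noindent
For $2\le m<n$, the \emph{layer} $(n,m)$ consists of the passages $n,n-1,\ldots,m+1$. It has $n$ \emph{initial} and $m$ \emph{terminal} lineages. We allow $q$ of the initial lineages to be \emph{tagged}. A recombination has two parents, and by the parent of a mutation we mean its lineage immediately further back in time.

Within the layer we \emph{mark} the tagged lineages, the parents of events, and every lineage that results from a merger involving a marked one. The layer is called \emph{regular} if
\begin{itemize}
\item[(a)] each of its passages contains at most one event, and there are at most $A\log n$ events in all;
\item[(b)] no event occurs on a marked lineage, and no merger joins two marked lineages.
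\end{itemize}
The \emph{clade} of an event is the set of initial lineages that lead to it through mergers only.

\begin{Lemma}\label{L2} Let $q\le\log n$. The layer $(n,m)$ fails to be regular with probability $O((\log n)^2/m)$. A regular layer has the following properties.

{\em (i)} The tagged lineages and the parents of the events lead, through mergers only, to pairwise different terminal lineages. These are the marked terminal lineages, and there are at most $q+2A\log n$ of them.

{\em (ii)} The clades are non-empty and disjoint, and they contain no tagged lineage. The members of a clade carry the haplotype created by its event.

{\em (iii)} Every initial lineage outside the clades leads to a terminal lineage through mergers only. Every unmarked terminal lineage is reached in this way.
\end{Lemma}

\begin{proof} By Lemma \ref{L1}, condition (a) fails with probability $O(1/m)$. Condition on a sequence of types of steps that satisfies (a). Then there are never more than $B:=q+2A\log n$ marked lineages.

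An event hits a marked lineage with probability at most $B/m$. Passage $k$ contains at most two mergers, and each of them joins two marked lineages with probability at most $B^2/(k(k-1))$. Hence (b) fails with conditional probability at most
\[ \frac{AB\log n}m+\sum_{k>m}\frac{2B^2}{k(k-1)}=O\Big(\frac{(\log n)^2}m\Big)\ . \]

Statement (i) is a reformulation of (b). An unmarked lineage is formed from untagged initial lineages by mergers alone. By (b) all events occur on such lineages, which gives (ii) and (iii).
\end{proof}

\noindent
In a regular layer, a mutation in passage $k$ is necessarily the first step of that passage. The next lemma says that its clade has about $n/k$ members.

\begin{Lemma}\label{L3} Let $M>1$. Consider the event that the layer $(n,m)$ is regular and that, for some $k$, its passage $k$ contains a mutation whose clade size lies outside $[\,n/(kM),\,nM/k\,]$. This event has probability $O((\log n)/M)$.
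\end{Lemma}

\begin{proof} Follow each initial lineage back in time, choosing the left parent at every recombination. Define the weight of a lineage as the number of initial lineages that arrive at it. The weight of an unmarked lineage is positive and equals the number of initial lineages merged into it.

Let $D$ be the weight of a uniformly chosen lineage at the first visit to $k$. The weights add up to $n$, so $\mathbf P(D>nM/k)\le1/M$ by Markov's inequality.

The lineages of positive weight define a partition of the initial lineages. The number of all lineages and the number of blocks together form a Markov chain. Given this chain, each change of the partition is the merger of a uniformly chosen pair of blocks. Suppose that there are $j\le k$ blocks at the first visit to $k$. By Kingman \cite{Ki}, their sizes in random order are then uniformly distributed over the compositions of $n$ into $j$ positive parts. For $j\ge2$, a random block therefore has size $i$ with probability
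\[ \binom{n-i-1}{j-2}\Big/\binom{n-1}{j-1}\le\frac{j-1}{n-1}\le\frac kn\ . \]
For $j=1$ its size is $n$. It follows that $\mathbf P(0<D<n/(kM))\le1/M$.

The first step of passage $k$ is a mutation with probability $p_k$, independently of the past, and it then hits a uniformly chosen lineage. So the probability in question is at most $\frac2M\sum_{k\le n}p_k$.
\end{proof}

\noindent
Our last lemma in this section is a version of Hoeffding's variance calculation for $U$-statistics \cite{Ho}. Let $x_1,\ldots,x_n$ be independent and uniform on $[0,1]$, and independent of the sample. For a pair $e=\{i,j\}$ put
\[ w_e:=1+\big|(h_i\triangle h_j)\cap(x_i\wedge x_j,\,x_i\vee x_j)\big|\ ,\qquad
\overline w_e:=1+2\sum_{x\in h_i\triangle h_j}x(1-x)\ . \]
Then $\overline w_e$ is the conditional expectation of $w_e$ given the sample. The average of $\overline w_e$ over all pairs equals $1+4\Gamma_n$. For $2\le q\le n$, let $\Gamma_{n,q}$ be defined like $\Gamma_n$, but from $h_1,\ldots,h_q$ only.

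\begin{Lemma}\label{L4} {\em (i)} For each pair $e$ let $Y_e$ be one of the two variables $w_e$ and $\overline w_e$. If the real numbers $a_e$ add up to $0$, then
\[ \mathbf E\Big[\Big(\sum_e a_eY_e\Big)^2\Big]=O\Big(\sum_{i=1}^n\Big(\sum_{e\ni i}|a_e|\Big)^2\Big)\ . \]

{\em (ii)} We have $\|\Gamma_{n,q}\|_2=O(1)$ and $\|\Gamma_n-\Gamma_{n,q}\|_2=O(q^{-1/2})$.
\end{Lemma}

\begin{proof} (i) We have $0\le Y_e\le1+|h_i\triangle h_j|$. By consistency and Lemma \ref{L1}, this yields $\mathbf E[Y_e^2]\le\mathbf E[(1+T_2)^2]=:C<\infty$.

For disjoint pairs $e$ and $f$ we have $\mathbf E[Y_eY_f]=\mathbf E[\overline w_e\overline w_f]$. By exchangeability this is a number $\beta\in[0,C]$ that does not depend on $e$ and $f$. (For $n<4$ put $\beta:=0$.) Since the $a_e$ add up to 0,
\[ \mathbf E\Big[\Big(\sum_e a_eY_e\Big)^2\Big]=\sum_{e,f}a_ea_f\big(\mathbf E[Y_eY_f]-\beta\big)\le C\sum_{e\cap f\ne\emptyset}|a_e||a_f|\ , \]
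which implies the claim.

(ii) The first bound follows from $\mathbf E[\overline w_e^{\,2}]\le C$. For the second one apply (i) with $Y_e=\overline w_e$ and
\[ a_e:=\binom n2^{-1}-\binom q2^{-1}I_{\{e\subset\{1,\ldots,q\}\}}\ . \]
Here $\sum_{e\ni i}|a_e|\le 2/n+(2/q)I_{\{i\le q\}}$, and the squares of these numbers add up to at most $16/q$.
\end{proof}

\section{Two laws of large numbers}

Let $\xi_2,\xi_3,\ldots$ be independent Bernoulli variables with success probabilities $p_2,p_3,\ldots$ Let $x_2,x_3,\ldots$ be independent and uniform on $[0,1]$, and independent of the $\xi_k$. Later $\xi_k$ will indicate that passage $k$ begins with a mutation, and $x_k$ will be its site. For $m\ge2$ and $t>0$ put
\[ \mathcal P(m,t):=\big\{\{k,l\}\,:\ m<k<l,\ \xi_k=\xi_l=1,\ kl\le e^t\big\}\ . \]
Let $Z(m,t)$ be the largest number of disjoint open intervals each of which has endpoints $x_k$ and $x_l$ for some $\{k,l\}\in\mathcal P(m,t)$. We write
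\[ \kappa:=2(1-\log2)\ . \]

\begin{Proposition}\label{P1} As $t\to\infty$, uniformly in $m\ge2$ with $\log m\le t^{1/2}$,
\[ \Big\|\,|\mathcal P(m,t)|-\frac{\theta^2t^2}4\Big\|_2=O(t^{3/2})\quad\text{and}\quad\mathbf E\,\big|Z(m,t)-\kappa\theta t\big|=O(t^{1/2})\ . \]
\end{Proposition}

\noindent
The constant $\kappa$ comes from the following lemma.

\begin{Lemma}\label{L5} Let $a_1,a_2,\ldots$ be independent and uniform on $(0,1)$. Let $Z_r$ be the largest number of disjoint open intervals $(i,j)$ with integers $1\le i<j\le r$ and $a_i+a_j<1$. Then $\mathbf E|Z_r-\kappa r|=O(r^{1/2})$.
\end{Lemma}

\begin{proof} An optimal family is found greedily. Take an admissible interval with the smallest right endpoint, and repeat this among the intervals that begin at or after that endpoint. Indeed, the first interval of any family can be exchanged for the greedy one.

Run this procedure on $a_1,\ldots,a_r$. Let $U_r$ be the smallest $a_i$ with $i$ between the last chosen right endpoint and $r$, both included. As long as no interval has been chosen, we start from $i=1$.

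If $U_r+a_{r+1}<1$, then $Z_{r+1}=Z_r+1$ and $U_{r+1}=a_{r+1}$. Otherwise $Z_{r+1}=Z_r$ and $U_{r+1}=U_r\wedge a_{r+1}$. So $U_{r+1}=a_{r+1}$ if $a_{r+1}<U_r\vee(1-U_r)$, and $U_{r+1}=U_r$ if not.

Consider the bounded function
\[ f(u):=-\log\big(u\vee(1-u)\big)+\frac{(1-2u)^+}{1-u}\ ,\quad 0<u<1\ . \]
With $z:=u\vee(1-u)$, direct calculation gives
\[ \int_0^zf(v)\,dv=1-2\log2+z-z\log z\quad\text{and}\quad zf(u)=-z\log z+z-u\ . \]
Therefore
\[ (1-u)+\int_0^z\big(f(v)-f(u)\big)\,dv=\kappa\ . \]
The left-hand side is the conditional expectation of the next increment of $Z_r+f(U_r)$ when $U_r=u$. Hence $Z_r+f(U_r)-\kappa r$, $r\ge1$, is a martingale. Its increments are bounded, so its variance is $O(r)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
(i) We have $\sum_{2\le k\le y}p_k=\theta\log y+O(1)$ for $y\ge1$. This implies
\[ \sum_{k,l\ge2,\ kl\le e^t}p_kp_l=\sum_{2\le k\le e^t}p_k\big(\theta(t-\log k)+O(1)\big)=\frac{\theta^2t^2}2+O(t)\ . \]
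The terms with $k=l$ or $k\wedge l\le m$ contribute $O(t\log m)$. So the mean of $|\mathcal P(m,t)|$ is $\theta^2t^2/4+O(t^{3/2})$.

Products $\xi_k\xi_l$ belonging to disjoint pairs are independent. With $\Sigma:=\sum_{2\le k\le e^t}p_k=O(t)$, the variance is therefore at most $\Sigma^2+\Sigma^3$. This proves the first claim.

(ii) Let $\Pi$ be a Poisson point process on $(0,\infty)\times[0,1]$ with intensity $\theta$. Let $Z^*(t)$ be the largest number of disjoint open intervals with endpoints $x$ and $x'$ such that $(v,x),(v',x')\in\Pi$ for some $v,v'$ with $v+v'<t$.

Only points with $v<t$ matter, and their number is Poisson with mean $\theta t$. When we order them by their second coordinates, the numbers $v/t$ are independent and uniform on $(0,1)$. Lemma \ref{L5} thus gives
\begin{align}\label{Zstar} \mathbf E|Z^*(t)-\kappa\theta t|=O(t^{1/2})\ . \end{align}

(iii) Put $v_1:=0$ and $v_k:=v_{k-1}-\theta^{-1}\log(1-p_k)$ for $k\ge2$. The strip $(v_{k-1},v_k]\times[0,1]$ contains a point of $\Pi$ with probability $p_k$. So we may take $\xi_k$ to be the indicator of this event. If it occurs, we take $x_k$ to be the second coordinate of the point of the strip with the smallest first coordinate.

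Since $v_k=\log k+O(1)$, there is a constant $a$ such that $|v-\log k|<a$ whenever $v_{k-1}<v\le v_k$. Let $F$ count the points of $\Pi$ that lie in a strip with $k\le m$ or are not the first point of their strip. Then
\[ \mathbf E[F]=O\Big(\log m+\sum_kp_k^2\Big)=O(t^{1/2})\ . \]
A point is an endpoint of at most two intervals of a disjoint family. Hence
\[ Z^*(t-2a)-2F\le Z(m,t)\le Z^*(t+2a)\ , \]
and the second claim follows from \eqref{Zstar}.
\end{proof}

\section{The three layers}

From now on $n$ is large, and we set
\[ L:=\log n\ ,\quad m_1:=\lceil L^8\rceil\ ,\quad m_2:=\lceil\ell^8\rceil\ ,\quad q:=\lceil\ell\rceil\ ,\quad t_\pm:=\ell\pm4\log m_2\ . \]
We call $(n,m_1)$ the \emph{young} layer, $(m_1,m_2)$ the \emph{middle} layer and the rest of the graph the \emph{old} layer. The same words are applied to events and to sites. Let $T'$ be the number of middle and old events together, and let $T''$ be the number of old events. By the Markov property and Lemma \ref{L1},
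\begin{align}\label{mom} \|T_n\|_p=O(L)\ ,\qquad\|T'\|_p=O(\ell)\ ,\qquad\|T''\|_p=O(\log\ell)\ . \end{align}

In the young layer we tag the leaves $1,\ldots,q$. Let $J$ be the number of young recombinations, and let
\[ \mathcal A_1:=\{\text{the young layer is regular and }J\ge\rho L/2\}\ . \]
The young passages that begin with a recombination are counted by a sum of independent indicators whose mean is asymptotic to $\rho L$. By Chernoff's bound and Lemma \ref{L2} we obtain
\begin{align}\label{A1} \mathbf P(\mathcal A_1^c)=O(L^{-6})\ . \end{align}

On $\mathcal A_1$ we give the numbers $1,\ldots,q$ to the terminal ancestors of the tagged leaves. The other terminal lineages of the young layer receive the numbers $q+1,\ldots,m_1$ in uniformly random order. Off $\mathcal A_1$ any numbering will do. In the middle layer we start the marking anew, with the lineages $1,\ldots,q$ tagged. Let $\mathcal A_2$ be the event that this layer is regular. Then $\mathbf P(\mathcal A_2^c)=O(\ell^{-6})$ by Lemma \ref{L2}.

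Let $K$ be the number of different haplotypes created by young recombinations. The first proposition of this section reduces the minimum to $K$.

\begin{Proposition}\label{P2} We always have $R_n\le T_n$. On $\mathcal A_1$ we have $K\le(T'+1)^3$ and
\[ K-T'-1\le H_n-S_n-1\le R_n\le K+T'\ . \]
\end{Proposition}

\begin{proof} List the root and the haplotypes created by all events, beginning with the oldest. Intersect them with $\mathcal S_n$ and drop the mutation steps at non-segregating sites. The result is a history, so $R_n\le T_n$.

Assume now that $\mathcal A_1$ occurs. By Lemma \ref{L2} (i), the parents of young events carry haplotypes of terminal lineages of the young layer. These are already listed once we have passed through the old and middle events. It is then enough to list each of the $K$ young recombinant haplotypes once, followed by the haplotypes created by young mutations. This gives $R_n\le K+T'$.

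Let $I$ be the number of young mutations. By Lemma \ref{L2} (ii), every haplotype created by a young event occurs at a leaf. The haplotype created by a young mutation contains its own site and no other young site. Those created by young recombinations contain no young site. Hence $H_n\ge I+K$, while $S_n\le I+T'$. Together with \eqref{hap} this gives the lower bounds.

Finally, the terminal lineages of the young layer carry at most $T'+1$ different haplotypes, which are made up of at most $T'$ sites. An ordered pair of them has at most $T'+1$ different recombinants. Thus $K\le(T'+1)^3$.
\end{proof}

\noindent
For $m_2<k\le m_1$ let $\xi_k$ indicate that passage $k$ begins with a mutation. In that case let $x_k$ be the site of the mutation, $D_k$ the size of its clade in the middle layer, and $b_k$ the haplotype of its parent. Where $x_k$ is not defined in this way, let it be an auxiliary uniform variable. The $\xi_k$ and $x_k$ are distributed as in Section 3, and $e^{t_+}\le m_1$. So we may define
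\[ \mathcal P_\pm:=\mathcal P(m_2,t_\pm)\ ,\qquad Z_\pm:=Z(m_2,t_\pm)\ . \]
Since $t_\pm=\ell+O(\log\ell)$, Proposition \ref{P1} yields
\begin{align}\label{PZ} \Big\|\,|\mathcal P_\pm|-\frac{\theta^2\ell^2}4\Big\|_2=O(\ell^{3/2})\ ,\qquad\mathbf E|Z_\pm-\kappa\theta\ell|=O(\ell^{1/2})\ . \end{align}

On $\mathcal A_1\cap\mathcal A_2$ the middle mutations correspond exactly to the indices $k$ with $\xi_k=1$. By Lemma \ref{L2}, each initial lineage of the middle layer carries at most one middle site. It carries $x_k$ if and only if it belongs to the clade of that mutation, and then its haplotype is $b_k\cup\{x_k\}$.

Let $\xi_k=\xi_l=1$ and $x_k<x_l$. We say that a young recombination \emph{links} $k$ and $l$ if its left parent carries $x_k$, its right parent carries $x_l$, and its breakpoint $u$ lies in $(x_k,x_l)$. It then creates the haplotype
\begin{align}\label{link} (b_k\otimes_ub_l)\cup\{x_k,x_l\}\ . \end{align}
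Every other young recombination creates a haplotype with at most one middle site. By a \emph{gap} we mean an open interval between two neighbouring points of the set of all middle and old sites.

\begin{Proposition}\label{P3} There is an event $\mathcal A\subset\mathcal A_1\cap\mathcal A_2$ with $\mathbf P(\mathcal A^c)=O(\ell^{-5})$ on which the following statements hold.

{\em (i)} If $\{k,l\}\in\mathcal P_-$, then every gap between $x_k$ and $x_l$ contains the breakpoint of a young recombination that links $k$ and $l$.

{\em (ii)} Every linked pair belongs to $\mathcal P_+$.

{\em (iii)} If $k$ belongs to a pair in $\mathcal P_-$, then some leaf carries $x_k$ and no other middle site.
\end{Proposition}

\begin{proof} Let $\mathcal A_3$ be the event that $\mathcal A_2$ occurs, that $T'\le A\log m_1$, that all gaps have length at least $1/m_2$, and that
\begin{align}\label{clade} \frac{m_1}{k\,m_2}\le D_k\le\frac{m_1m_2}k \end{align}
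for all middle mutations. Among $r$ independent uniform points, two are closer than $1/m_2$ with probability at most $r^2/m_2$. Together with Lemmas \ref{L1} to \ref{L3} this gives $\mathbf P(\mathcal A_3^c)=O(\ell^{-6})$.

We condition on the middle and old layers, with their numbered initial lineages. We also condition on the young layer, but not on its breakpoints and not on the numbering of its terminal lineages. Assume that $\mathcal A_1\cap\mathcal A_3$ occurs, and put $N:=m_1-q$.

By Lemma \ref{L2} (i) and the Markov property, the numbers of the terminal ancestors of the $2J$ parents of young recombinations form a uniformly chosen sequence of distinct elements of $\{q+1,\ldots,m_1\}$. The breakpoints are independent of this sequence. The clades of the middle mutations are disjoint subsets of $\{q+1,\ldots,m_1\}$. In the next two steps, probabilities are conditional ones.

(i) Let $\{k,l\}\in\mathcal P_-$, and let $G$ be a gap between $x_k$ and $x_l$. For $1\le j\le J$ let $X_j$ indicate that the $j$-th young recombination links $k$ and $l$ and has its breakpoint in $G$. Then
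\[ \pi:=\mathbf E[X_j]=\frac{D_kD_l}{N(N-1)}\,\nu(G)\ ,\qquad\mathbf E[X_iX_j]\le\pi^2\,\frac{N(N-1)}{(N-2)(N-3)}\quad\text{for }i\ne j\ . \]
Since $kl\le e^{t_-}=L/m_2^4$, we get from \eqref{clade}
\[ J\pi\ge\frac{\rho L}2\cdot\frac1{kl\,m_2^2}\cdot\frac{\nu_0}{m_2}\ge\frac{\rho\nu_0}2\,m_2\ . \]
Chebyshev's inequality gives
\[ \mathbf P(X_1+\cdots+X_J=0)\le\frac1{J\pi}+O\Big(\frac1N\Big)=O\Big(\frac1{m_2}\Big)\ . \]
There are at most $(T')^3=O(\ell^3)$ choices of $k$, $l$ and $G$. So statement (i) fails with probability $O(\ell^{-5})$.

(ii) If a pair of middle mutations does not belong to $\mathcal P_+$, then $kl>Lm_2^4$. By \eqref{clade} and $J\le AL$, it is linked with probability at most
\[ J\,\frac{D_kD_l}{N(N-1)}=O\Big(\frac{Lm_2^2}{kl}\Big)=O(m_2^{-2})\ . \]
There are $O(\ell^2)$ pairs, so statement (ii) also fails with probability $O(\ell^{-5})$.

(iii) Here $k\le L$, and therefore $D_k\ge m_1/(Lm_2)>q+2AL$ for large $n$. By Lemma \ref{L2} (i), the clade contains a lineage which is unmarked as a terminal lineage of the young layer. By Lemma \ref{L2} (iii), its haplotype $b_k\cup\{x_k\}$ is passed on unchanged to some leaf.

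The event $\mathcal A$ on which $\mathcal A_1\cap\mathcal A_3$ occurs and (i) and (ii) hold thus has all the required properties.
\end{proof}

\section{Proof of Theorem 1}

(i) We first compare $K$ with two explicit sums. For middle mutations $k$ and $l$ let
\[ w_{kl}:=1+\big|(b_k\triangle b_l)\cap(x_k\wedge x_l,\,x_k\vee x_l)\big|\ ,\qquad V_\pm:=\sum_{\{k,l\}\in\mathcal P_\pm}w_{kl}\ . \]
Assume that $\mathcal A$ occurs, and let $x_k<x_l$. The points of $b_k\triangle b_l$ cut $(x_k,x_l)$ into $w_{kl}$ intervals, each of which contains a gap. Two breakpoints in $(x_k,x_l)$ give the same haplotype \eqref{link} if and only if they lie in the same one of these intervals. Different pairs $\{k,l\}$ give different haplotypes. By Proposition \ref{P3} (i) and (ii), the number of young recombinant haplotypes with two middle sites therefore lies between $V_-$ and $V_+$.

Any other young recombinant haplotype is determined by its set of old sites and by at most one middle site. The terminal lineages of the middle layer carry at most $T''+1$ haplotypes, made up of at most $T''$ sites. For an initial lineage of the middle layer, the set of its old sites is a recombinant of two of these haplotypes, possibly equal ones. So this set has at most $(T''+1)^3$ possible values. After one more recombination there are at most $(T''+1)^7$ values. It follows that
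\[ V_-\le K\le V_++(T'+1)(T''+1)^7\quad\text{on }\mathcal A\ . \]
Write $\Theta_n:=\theta^2(\frac14+\Gamma_n)\ell^2$. With Proposition \ref{P2} we arrive at
\begin{align}\label{main} |R_n-\Theta_n|\le|V_--\Theta_n|+|V_+-\Theta_n|+2(T'+1)(T''+1)^7\quad\text{on }\mathcal A\ . \end{align}
By \eqref{mom}, the last term has expectation $O(\ell(\log\ell)^7)$.

(ii) Next we estimate $V_\pm$. Let $\mathcal F$ be the $\sigma$-field generated by the young and middle layers and their numbering, without the sites of the middle mutations. The sets $\mathcal P_\pm$ and the event $\mathcal A_1\cap\mathcal A_2$ are $\mathcal F$-measurable.

On this event we apply Lemma \ref{L2} (i) to both layers. It shows that $h_1,\ldots,h_q$ and the $b_k$ are the haplotypes of pairwise different terminal lineages of the middle layer. Given $\mathcal F$, the haplotypes of all these terminal lineages form a sample of size $m_2$, and the $x_k$ are independent uniform variables, independent of this sample.

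We may thus apply Lemma \ref{L4} (i) conditionally on $\mathcal F$. For the pairs in $\mathcal P_\pm$ we take $Y_e=w_e$ and $a_e=1$. For the pairs of tagged lineages we take $Y_e=\overline w_e$ and $a_e=-|\mathcal P_\pm|/\binom q2$. All other coefficients are 0. If $I'\le T'$ denotes the number of middle mutations, then $|\mathcal P_\pm|\le (I')^2/2$, and we obtain
\[ \mathbf E\Big[\big(V_\pm-|\mathcal P_\pm|(1+4\Gamma_{n,q})\big)^2\ \Big|\ \mathcal F\Big]=O\Big((I')^3+\frac{(I')^4}q\Big)\quad\text{on }\mathcal A_1\cap\mathcal A_2\ . \]
By \eqref{mom}, the right-hand side has expectation $O(\ell^3)$.

Moreover, the Cauchy--Schwarz inequality, \eqref{PZ} and Lemma \ref{L4} (ii) give
\begin{align*}
\mathbf E\,\big|\,|\mathcal P_\pm|(1+4\Gamma_{n,q})-\Theta_n\big|
&\le\Big\|\,|\mathcal P_\pm|-\frac{\theta^2\ell^2}4\Big\|_2\,\|1+4\Gamma_{n,q}\|_2+\theta^2\ell^2\,\|\Gamma_{n,q}-\Gamma_n\|_2\\
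&=O(\ell^{3/2})\ .
\end{align*}
Inserting these estimates into \eqref{main}, we get $\mathbf E[\,|R_n-\Theta_n|\,;\,\mathcal A]=O(\ell^{3/2})$.

(iii) On the exceptional events we use the crude bounds of Proposition \ref{P2}, together with \eqref{mom}, \eqref{A1} and Proposition \ref{P3}:
\begin{align*}
\mathbf E[R_n\,;\,\mathcal A_1^c]&\le\|T_n\|_2\,\mathbf P(\mathcal A_1^c)^{1/2}=O(L^{-2})\ ,\\
\mathbf E[R_n\,;\,\mathcal A_1\setminus\mathcal A]&\le2\,\|(T'+1)^3\|_2\,\mathbf P(\mathcal A^c)^{1/2}=O(\ell^{1/2})\ ,\\
\mathbf E[\Theta_n\,;\,\mathcal A^c]&\le\|\Theta_n\|_2\,\mathbf P(\mathcal A^c)^{1/2}=O(\ell^{-1/2})\ .
\end{align*}
This proves the first statement of the theorem.

(iv) It remains to examine $\Gamma_n$. By consistency, $\Gamma_{n,j}$ has the same distribution as $\Gamma_j$. So Lemma \ref{L4} (ii) shows that the distributions of the $\Gamma_n$ form a Cauchy sequence in the quadratic Wasserstein metric. Hence they converge weakly, together with their first two moments.

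The genealogy at any fixed site is Kingman's coalescent. For that tree, the expected number of mutations carried by exactly $i$ leaves is $\theta/i$, $1\le i<n$ (Fu \cite{Fu}). Therefore
\[ \mathbf E[\Gamma_n]=\int_0^1x(1-x)\,dx\ \sum_{i=1}^{n-1}\frac\theta i\,\frac{i(n-i)}{n(n-1)}=\frac\theta{12}\ , \]
which gives the formula for $\mathbf E[R_n]$.

Given the graph with its branch lengths but without its mutations, $\Gamma_n$ is a sum over a Poisson process. The variance of $\Gamma_n$ is at least the mean of its conditional variance, that is,
\[ \mathbf{Var}(\Gamma_n)\ge\int_0^1x^2(1-x)^2\,dx\ \sum_{i=1}^{n-1}\frac\theta i\Big(\frac{i(n-i)}{n(n-1)}\Big)^2\ \longrightarrow\ \frac\theta{360}\ . \]
So the limit distribution is non-degenerate. \qed

\section{Proof of Theorem 2}

The difference $R_n-(H_n-S_n-1)$ is non-negative by \eqref{hap}. On $\mathcal A_1$ it is at most $2T'+1$ by Proposition \ref{P2}. In any case it is at most $2T_n$, because $R_n\le T_n$, $S_n\le T_n$ and $H_n\ge1$. By \eqref{mom} and \eqref{A1}, its expectation is therefore at most
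\[ 2\,\mathbf E[T']+1+2\,\|T_n\|_2\,\mathbf P(\mathcal A_1^c)^{1/2}=O(\ell)\ . \]
This is the assertion. \qed

\section{Proof of Theorem 3}

(i) On $\mathcal A_1$, the leaves that carry a given young site form a clade and so have the same haplotype. Such a site is not part of any incompatible pair. It follows that
\begin{align}\label{crude} Q_n\le T'\quad\text{and}\quad P_n\le(T')^2\quad\text{on }\mathcal A_1\ . \end{align}
In any case we have $Q_n\le T_n$ and $P_n\le T_n^2$.

(ii) Assume that $\mathcal A$ occurs, and consider two middle sites $x_k$ and $x_l$. If they are incompatible, then some leaf carries both. A terminal lineage of the young layer carries at most one middle site. By Lemma \ref{L2}, the haplotype of this leaf must therefore have been created by a young recombination that links $k$ and $l$. Proposition \ref{P3} (ii) gives $\{k,l\}\in\mathcal P_+$.

Conversely, let $\{k,l\}\in\mathcal P_-$. By Proposition \ref{P3} (i) and Lemma \ref{L2} (ii), some leaf carries both sites. By Proposition \ref{P3} (iii), each of the two sites occurs at some leaf without the other one. Leaf 1 is tagged, and so is its ancestor in the middle layer, hence it carries neither site. Thus the two sites are incompatible.

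There are at most $T''$ old sites. Each of them belongs to at most $T'$ incompatible pairs, and is an endpoint of at most two intervals of a disjoint family. Altogether we have on $\mathcal A$
\[ Z_-\le Q_n\le Z_++2T''\quad\text{and}\quad|\mathcal P_-|\le P_n\le|\mathcal P_+|+T'T''\ . \]
With \eqref{mom} and \eqref{PZ} this yields
\[ \mathbf E\big[\,|Q_n-\kappa\theta\ell|\,;\,\mathcal A\big]=O(\ell^{1/2})\ ,\qquad\mathbf E\Big[\,\Big|P_n-\frac{\theta^2\ell^2}4\Big|\,;\,\mathcal A\Big]=O(\ell^{3/2})\ . \]

(iii) Finally, $Q_n\le P_n$. By \eqref{crude}, \eqref{mom}, \eqref{A1} and Proposition \ref{P3},
\[ \mathbf E[P_n\,;\,\mathcal A^c]\le\|T_n^2\|_2\,\mathbf P(\mathcal A_1^c)^{1/2}+\|(T')^2\|_2\,\mathbf P(\mathcal A^c)^{1/2}=O(\ell^{-1/2})\ , \]
and also $\ell^2\,\mathbf P(\mathcal A^c)=O(\ell^{-3})$. So the complement of $\mathcal A$ contributes a negligible amount to both expectations, and the theorem follows. \qed

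\end{document}
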